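# A short proof of strong disorder for directed polymers on percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nitzschner proved that the directed polymer on a supercritical Bernoulli percolation cluster in $\mathbb Z^d$, $d\ge3$, is in strong disorder at every positive inverse temperature. We give a short elementary proof. Apart from martingale convergence, the only result it quotes is Hoeffding's inequality. It uses no heat kernel bound and no theorem about percolation. It applies to all non-constant i.i.d. weights of mean one, and to dependent percolation with uniformly finite energy.

## 1. Introduction

Let $\mathbb Q$ be the law of Bernoulli bond percolation on $\mathbb Z^d$ with parameter $p$. For a configuration $\mu$, let $P_\mu$ be the law of the simple random walk $(X_i)_{i\ge0}$ on the open edges, started at $0$, and let $E_\mu$ be its expectation. If $0$ is isolated, the walk stays at $0$.

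By *weights* we mean i.i.d. random variables $\xi(i,x)$, $i\ge1$, $x\in\mathbb Z^d$, that are nonnegative, have mean one and are not a.s. constant. We write $\mathbb P$ and $\mathbb E$ for their law and expectation. For fixed $\mu$, the normalized partition function

$$
W_n=E_\mu\Big[\prod_{i=1}^n\xi(i,X_i)\Big]
$$

is a nonnegative martingale, so it converges $\mathbb P$-a.s. to a limit $W_\infty$. *Strong disorder* means that $W_\infty=0$ a.s.

**Theorem.** *Let $d\ge2$ and $0<p<1$. For $\mathbb Q$-almost every $\mu$, strong disorder holds for every law of the weights.*

In the usual model, $\xi(i,x)=e^{\beta\omega(i,x)}/\mathbb E[e^{\beta\omega(i,x)}]$, where $\beta>0$ and the $\omega(i,x)$ are i.i.d. with variance one and finite positive exponential moments. The critical value $\beta_c(\mu)$ is the infimum of the $\beta$ at which strong disorder holds. For $p>p_c(d)$, the origin lies in the infinite cluster $\mathscr C_\infty$ with positive probability, so every $\mathbb Q$-null set is null for $\mathbb Q_0=\mathbb Q[\,\cdot\mid0\in\mathscr C_\infty]$. The Theorem therefore contains the following statement.

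**Corollary** (Nitzschner [11, Theorem 1.1]). *If $d\ge3$ and $p_c(d)<p<1$, then $\beta_c(\mu)=0$ for $\mathbb Q_0$-almost every $\mu$.*

### Previous results

On the full lattice, $\beta_c>0$ when $d\ge3$. On the supercritical cluster, Cosco, Seroussi and Zeitouni [5] proved that $\beta_c=0$ for $d=2$. Using long *pipes*, which are straight paths of vertices of degree two, they also showed that there is no $L^2$ phase in any dimension $d\ge2$. They asked whether $\beta_c=0$ for $d\ge3$.

Nitzschner [11] answered this by showing that, before time $n$, the walk typically spends a time of order $(\log n)^3$ in a pipe of length of order $\log n$. His proof has three main components:

- a concentration estimate for the number of pipes attached to the infinite cluster in every mesoscopic box, based on the FKG inequality, an exponential Efron–Stein inequality and estimates of Dario and Gu [7];
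- Barlow's quenched heat kernel bounds [2], which bring the walk to these pipes;
- a fractional moment estimate with Lacoin's change of measure [10].

Cottini and Nitzschner [6] later showed that $W_n$ decays faster than $\exp(-n/(\log n)^\kappa)$ for some $\kappa$. For environments unbounded above, they showed that the decay is not exponential when $\beta$ is small. Their work also uses the pipe count and the heat kernel bounds. I know of no earlier proof of the Corollary that avoids these inputs.

### What is new

The contribution is the proof. It keeps the pipes of [5, 11] and makes three changes.

1. **Pipes are not counted.** We average over $\mu$. When the walk first reaches the boundary of a box, the edges ahead of it are unexplored, and they form a pipe with a fixed probability. The walk is then already in that pipe.
2. **The speed of the walk is not estimated.** Staying in a large box for a very long time is treated by the same lemma as staying in a pipe.
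3. **The pipe length $L$ is fixed.** Staying in a pipe for $T$ steps has probability at least of order $e^{-c_1T/L^2}$. Under size-biasing, such a stay leaves a trace in the weights that occurs by chance with probability at most $e^{-c_2T/L}$. The second rate dominates once $L$ is large.

The first two changes remove the first two components of [11]. The third component is replaced by Hoeffding's inequality. As by-products, the weights need no moment beyond the first, and the percolation need not be independent (see the final remark). We do not recover the decay rate of [6].

The devices themselves are standard. The size-biased environment appears in [4], and proving strong disorder through an event that distinguishes it from $\mathbb P$ is the approach of, for example, [9]. Detecting a path by summing over a strip appears in [1]. Finding traps in the unexplored region ahead of a walk is familiar from biased walks on clusters [3].

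## 2. Confinement implies strong disorder

A *cylinder* is a set $C=I\times A$, where $I\subset\{1,2,\dots\}$ and $A\subset\mathbb Z^d$ are finite and nonempty. It *catches* the path $X$ if $X_i\in A$ for all $i\in I$. The path *escapes* a family of cylinders if none of them catches it.

Write $\xi$ for a single weight, and put $m=\mathbb E[(\xi-1)_+]$. Since $\xi$ has mean one and is not constant, $m>0$.

**Lemma 1.** *Let $\mathcal C$ be a finite family of cylinders $I\times A$, each with $|I|/|A|\ge\rho$. Then, for every $\mu$,*

$$
\mathbb E[W_\infty\wedge1]\le P_\mu(X\text{ escapes }\mathcal C)+(|\mathcal C|+1)\,e^{-m^2\rho/2}.
$$

*Proof.* Hoeffding's inequality [8] states that if $S$ is a sum of $k$ independent $\{0,1\}$-valued variables and $s>0$, then each of the events $\{S\ge ES+s\}$ and $\{S\le ES-s\}$ has probability at most $e^{-2s^2/k}$. We use it with $k=|I||A|$ and $s=m|I|/2$. The bound is then at most $\delta:=e^{-m^2\rho/2}$.

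Let $a=\mathbb P(\xi>1)$. Let $S_C$ be the number of $(i,x)\in C$ with $\xi(i,x)>1$, and define

$$
G=\big\{S_C\ge a|C|+m|I|/2\ \text{ for some }C=I\times A\in\mathcal C\big\}.
$$

Since $\mathbb E S_C=a|C|$, a union bound gives $\mathbb P(G)\le|\mathcal C|\delta$.

Let $n$ exceed all the times occurring in $\mathcal C$. For a fixed path $X$, define the probability measure

$$
d\mathbb P^X=\prod_{i=1}^n\xi(i,X_i)\,d\mathbb P .
$$

Under $\mathbb P^X$ the weights are still independent. Each $\xi(i,X_i)$ with $i\le n$ exceeds $1$ with probability $\mathbb E[\xi\mathbf 1_{\xi>1}]=a+m$, and the other weights keep their law. If some $C=I\times A\in\mathcal C$ catches $X$, then $S_C$ has mean $a|C|+m|I|$ under $\mathbb P^X$, and hence $\mathbb P^X(G^c)\le\delta$.

Since $W_n\wedge1\le\mathbf 1_G+W_n\mathbf 1_{G^c}$, we obtain

$$
\mathbb E[W_n\wedge1]\le\mathbb P(G)+E_\mu\big[\mathbb P^X(G^c)\big]
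\le|\mathcal C|\delta+\delta+P_\mu(X\text{ escapes }\mathcal C).
$$

Let $n\to\infty$ and use bounded convergence. $\square$

## 3. Catching the walk

Fix integers $L\ge2$ and $T,N\ge1$. Put

$$
\alpha=\frac{\pi}{L+1},\qquad\lambda=\cos\alpha\in(0,1).
$$

Let $Y$ be a simple random walk on $\mathbb Z$ started at $1$, and let $\sigma$ be its exit time from $\{1,\dots,L\}$. The function $f(j)=\sin(j\alpha)$ vanishes at $0$ and $L+1$, is at most $1$, and satisfies $\frac12(f(j-1)+f(j+1))=\lambda f(j)$. Therefore

$$
P(\sigma>T)\ge E\big[f(Y_T)\mathbf 1_{\sigma>T}\big]=\lambda^T\sin\alpha. \tag{1}
$$

Let $B=\{x\in\mathbb Z^d:|x|_\infty\le NL\}$. Let $\mathcal C$ be the deterministic family consisting of

- the *wide* cylinder $\{1,\dots,T|B|\}\times B$;
- the *thin* cylinders $\{t,\dots,t+T-1\}\times\{x,x+u,\dots,x+(L-1)u\}$, where $1\le t\le T|B|$, $x\in B$, and $u$ is one of the $2d$ unit vectors of $\mathbb Z^d$.

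Every cylinder in $\mathcal C$ has $|I|/|A|\ge T/L$, and

$$
|\mathcal C|\le1+2dT(2NL+1)^{2d}. \tag{2}
$$

Let $\mathbf P=\int P_\mu\,\mathbb Q(d\mu)$ be the averaged law of the walk.

**Lemma 2.** *With $c=p^L(1-p)^{(2d-2)L}\sin\alpha$, we have*

$$
\mathbf P(X\text{ escapes }\mathcal C)\le(1-c\lambda^T)^N .
$$

*Proof.* For $1\le k\le N$, let $\tau_k=\inf\{i:|X_i|_\infty=kL\}$. If $\tau_k<\infty$, put

$$
x=X_{\tau_k},\qquad u=X_{\tau_k}-X_{\tau_k-1},\qquad A_k=\{x,x+u,\dots,x+(L-1)u\}.
$$

The step $u$ points outwards, that is, $x\cdot u=kL$. Thus $kL\le|y|_\infty<(k+1)L$ for all $y\in A_k$.

Say that *trial $k$ fails* if $\tau_k<\infty$ and $X_i\notin A_k$ for some $i\in\{\tau_k,\dots,\tau_k+T-1\}$. Let $F_k$ be the event that trials $1,\dots,k$ all fail, and let $F_0$ be the sure event.

Suppose that $X$ escapes $\mathcal C$. The wide cylinder does not catch it, so $\tau_1<\dots<\tau_N\le T|B|$. No thin cylinder catches it, so all $N$ trials fail. It is therefore enough to prove that

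$$
\mathbf P(F_k)\le(1-c\lambda^T)\,\mathbf P(F_{k-1}),\qquad1\le k\le N. \tag{3}
$$

At time $\tau_k$ the walk is outside $A_1,\dots,A_{k-1}$, so the earlier trials have been decided. Hence $F_{k-1}\cap\{\tau_k<\infty\}$ is a countable disjoint union of events

$$
\Gamma=\{X_0=\gamma_0,\dots,X_t=\gamma_t\},\qquad\text{where }|\gamma_i|_\infty<kL=|\gamma_t|_\infty\text{ for all }i<t.
$$

Fix such a $\Gamma$ with $\mathbf P(\Gamma)>0$. This fixes $x$, $u$ and $A_k$. Let $D$ be the set of configurations in which, for every $y\in A_k$, the edge $\{y,y+u\}$ is open and the $2d-2$ edges at $y$ perpendicular to $u$ are closed.

The event $D$ involves only edges with both endpoints in the half-space $\{z:z\cdot u\ge kL\}$. The function $\mu\mapsto P_\mu(\Gamma)$ involves only edges incident to $\gamma_0,\dots,\gamma_{t-1}$, and these vertices lie outside that half-space. By independence,

$$
\int_DP_\mu(\Gamma)\,\mathbb Q(d\mu)=p^L(1-p)^{(2d-2)L}\,\mathbf P(\Gamma). \tag{4}
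$$

If $\mu\in D$ and $P_\mu(\Gamma)>0$, the edge $\{x-u,x\}$ is also open, because the walk has just crossed it. So from every site of $A_k$ the walk steps by $\pm u$, each with probability $1/2$. By the Markov property under $P_\mu$ and (1),

$$
P_\mu(\Gamma,\ \text{trial $k$ does not fail})\ge P_\mu(\Gamma)\,\lambda^T\sin\alpha\qquad\text{for all }\mu\in D.
$$

Integrating over $D$ and using (4) gives $\mathbf P(\Gamma\cap F_k)\le(1-c\lambda^T)\mathbf P(\Gamma)$. Summing over $\Gamma$ proves (3). $\square$

## 4. Proof of the Theorem

Take $N=\lceil T\lambda^{-T}\rceil$, and call the resulting family $\mathcal C_{L,T}$. By Lemma 2,

$$
\int\sum_{T\ge1}P_\mu(X\text{ escapes }\mathcal C_{L,T})\,\mathbb Q(d\mu)\le\sum_{T\ge1}e^{-cT}<\infty,
$$

since $c>0$ does not depend on $T$. Hence, for $\mathbb Q$-almost every $\mu$,

$$
\lim_{T\to\infty}P_\mu(X\text{ escapes }\mathcal C_{L,T})=0\qquad\text{for every }L\ge2. \tag{5}
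$$

Fix such a $\mu$, and then any law of the weights. By Lemma 1 with $\rho=T/L$ and by (2), there is a constant $K=K(d,L)$ such that

$$
\mathbb E[W_\infty\wedge1]\le P_\mu(X\text{ escapes }\mathcal C_{L,T})
+K\,T^{2d+1}\exp\Big(-T\Big[\frac{m^2}{2L}-2d\log\frac1\lambda\Big]\Big).
$$

As $L\to\infty$, we have $\log(1/\lambda)=-\log\cos\frac{\pi}{L+1}=O(L^{-2})$. We can therefore fix $L$ so that the square bracket in the exponent is positive. Now let $T\to\infty$. The first term on the right tends to zero by (5), and so does the second. Thus $W_\infty=0$ $\mathbb P$-a.s. $\blacksquare$

**Remark (dependent percolation).** The only property of $\mathbb Q$ we used is the lower bound in (4). Suppose instead that $\mathbb Q$ is any law on bond configurations with *uniformly finite energy*: for some $\varepsilon>0$, each edge is open with conditional probability in $[\varepsilon,1-\varepsilon]$ given all the other edges.

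The event $D$ prescribes $(2d-1)L$ edges on which $P_\mu(\Gamma)$ does not depend. Integrating out these edges one at a time shows that the left side of (4) is at least $\varepsilon^{(2d-1)L}\mathbf P(\Gamma)$. So Lemma 2 holds with $c=\varepsilon^{(2d-1)L}\sin\alpha$, and the Theorem holds for $\mathbb Q$, with no stationarity or mixing assumption.

This covers, for example, the free and wired random-cluster measures with $0<p<1$ and $q\ge1$. It partly answers the question about dependent models in [11, Remark 4.4(2)]. We make no claim about the random interlacements and Gaussian level sets also mentioned there.

## References

1. E. Arias-Castro, E. J. Candès, H. Helgason and O. Zeitouni, *Searching for a trail of evidence in a maze*, Ann. Statist. 36 (2008), 1726–1757.
2. M. T. Barlow, *Random walks on supercritical percolation clusters*, Ann. Probab. 32 (2004), 3024–3084.
3. N. Berger, N. Gantert and Y. Peres, *The speed of biased random walk on percolation clusters*, Probab. Theory Related Fields 126 (2003), 221–242.
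4. M. Birkner, *A condition for weak disorder for directed polymers in random environment*, Electron. Commun. Probab. 9 (2004), 22–25.
5. C. Cosco, I. Seroussi and O. Zeitouni, *Directed polymers on infinite graphs*, Comm. Math. Phys. 386 (2021), 395–432.
6. F. Cottini and M. Nitzschner, *Non-coincidence of critical points for directed polymers on supercritical percolation clusters*, arXiv:2510.24532.
7. P. Dario and C. Gu, *Quantitative homogenization of the parabolic and elliptic Green's functions on percolation clusters*, Ann. Probab. 49 (2021), 556–636.
8. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.
9. S. Junk and H. Lacoin, *Strong disorder and very strong disorder are equivalent for directed polymers*, arXiv:2402.02562.
10. H. Lacoin, *New bounds for the free energy of directed polymers in dimension 1+1 and 1+2*, Comm. Math. Phys. 294 (2010), 471–503.
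11. M. Nitzschner, *Absence of weak disorder for directed polymers on supercritical percolation clusters*, arXiv:2205.06206.
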